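# A short proof of the signature formula for real quotient singularities, for every finite group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ebeling and Gusein-Zade proved that, for a finite abelian group $G$, the radial index of a 1-form on the real part of $\mathbb C^n/G$ is the signature of the $G$-invariant part of the residue pairing. We give a short direct proof: both numbers equal the average, over $g\in G$, of the ordinary index of the form on the real vector space $\{z: gz=\bar z\}$. The proof uses no induction and no normal forms, and it does not assume the Eisenbud–Levine–Khimshiashvili theorem. It works for every finite group.

## 1. The theorem

Let a finite group $G$ act linearly on $\mathbb R^n$, and hence on $\mathbb C^n$. Let $\omega=\sum A_j\,dz_j$ be a germ of a $G$-invariant real analytic 1-form whose complexification has an isolated zero at $0\in\mathbb C^n$. The finite-dimensional real vector space
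$$\Omega_\omega=\Omega^n_{\mathbb R^n,0}\big/\omega\wedge\Omega^{n-1}_{\mathbb R^n,0}$$
carries the residue pairing
$$B_\omega(\varphi\,dz,\psi\,dz)=\operatorname{Res}\begin{bmatrix}\varphi\psi\,dz\\ A_1\cdots A_n\end{bmatrix},\qquad dz=dz_1\wedge\dots\wedge dz_n .$$
Let $B^G_\omega$ be its restriction to the invariant part $\Omega_\omega^G$.

Real generators of the ring of invariants give the quotient map $\pi:\mathbb C^n\to\mathbb C^n/G\subset\mathbb C^N$. The *real quotient* is $W=(\mathbb C^n/G)\cap\mathbb R^N$. It is the real Zariski closure $\overline{\mathbb R^n/G}$ of $\pi(\mathbb R^n)$, because $\mathbb R^n$ is Zariski dense in $\mathbb C^n$. The fibres of $\pi$ are the orbits, and $\pi(\bar z)=\overline{\pi(z)}$. Therefore
$$X:=\pi^{-1}(W)=\bigcup_{g\in G}L_g,\qquad L_g:=\{z\in\mathbb C^n: gz=\bar z\}.$$
Each $L_g$ is a real vector space, possibly of dimension less than $n$. We shall see that $\omega|_{L_g}$ is a real 1-form with an isolated zero. Write $\operatorname{ind}(\omega|_{L_g},0)$ for its ordinary Poincaré–Hopf index. On a zero-dimensional space the index is $1$.

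The equivariant radial index $\operatorname{ind}^G(\omega;X,0)$ of [3] is an element of the Burnside ring of $G$; its definition is recalled in Section 3. The homomorphism $r^{(0)}$ from the Burnside ring to $\mathbb Z$ counts orbits: $r^{(0)}[G/H]=1$.

**Theorem.** *For every finite group $G$,*
$$\operatorname{sgn}B^G_\omega\;=\;\frac1{|G|}\sum_{g\in G}\operatorname{ind}(\omega|_{L_g},0)\;=\;r^{(0)}\operatorname{ind}^G(\omega;X,0).\tag{1}$$
*If $\omega=\pi^*\eta$ for a 1-form $\eta$ on $W$, this number is the radial index $\operatorname{ind}(\eta;W,0)$. In particular, if $\omega=df$ for an invariant function $f=\check f\circ\pi$, then $\operatorname{sgn}B^G_{df}=\operatorname{ind}(d\check f;W,0)$.*

### Previous results

For trivial $G$ this is the theorem of Eisenbud–Levine [6] and Khimshiashvili [11]. For abelian $G$, the equality of the outer terms of (1), with its consequence for $W$, is the main theorem of Ebeling and Gusein-Zade [4, Theorem 1]; see also [10]. The subspaces $L_g$ appear in [4] in the description of $X$. The later survey [5, Theorem 54] states the theorem for abelian groups and calls it "very probable" that it holds for non-abelian groups too. I know of no proof other than that of [4].

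That proof first perturbs $\omega$ to a form with simple zeros. It then uses:

- conservation laws for the equivariant index and for the invariant signature, the second proved by a case analysis of orbits;
- normal forms of invariant linear 1-forms;
- an induction over strata to remove the two-dimensional representations;
- two further reductions to remove the trivial representation;
- a computation for the auxiliary form $d\sum x_j^4$;
- an induction on $|G|$, starting from the Eisenbud–Levine–Khimshiashvili theorem.

### What is new

The new step is to pass through the middle term of (1). We keep the initial perturbation, and replace the list above by an orbit count, the sign of one determinant, and the trace of one monomial matrix. No equivariant index has to be computed. Commutativity is never used, so the proof also gives the non-abelian case expected in [5]. No result of [4] is assumed.

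The devices themselves are familiar. Approximating the residue pairing by a sum over simple zeros is the classical method for trivial $G$ [1, §5], and is also used in [4]. Invariant perturbations with simple zeros are known to exist (see [12] for functions, and [4]); we include a short proof. The orbit count is the Cauchy–Frobenius lemma twisted by conjugation, as in the usual count of points of a quotient over a finite field. Writing a signature as the trace of an involution is standard in the theory of the $G$-signature.

## 2. Conventions and classical facts

The pairing $B_\omega$ does not depend on the linear coordinates, so we may assume that $G$ acts by real orthogonal matrices. Let $c$ be complex conjugation and put $\Gamma=G\times\langle c\rangle$. Then $L_g$ is the fixed space of $cg$. The form $\omega$ is real and invariant exactly when the map $A=(A_1,\dots,A_n)$ commutes with $\Gamma$.

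Fix an open ball $U\subset\mathbb C^n$ centred at $0$ such that $A$ is holomorphic near $\overline U$ and has no other zero in $\overline U$. Put $\mu=\dim\Omega_\omega$. For a holomorphic map $F$ to $\mathbb C^n$ defined near $\overline U$, put $J_F=\det DF$. A zero $p$ of $F$ is *simple* if $J_F(p)\ne0$.

We use three textbook facts, none of which involves a group or a real structure [1, §5], [7, Chapter 5, §§1–2].

* **(F1) Local duality.** The residue pairing is non-degenerate.
* **(F2) Rouché's theorem.** If $|F-A|<|A|$ on $\partial U$, then $F$ has exactly $\mu$ zeros in $U$, counted with their positive multiplicities. Simple zeros have multiplicity one.
* **(F3) Continuity of residues.** If $F\to A$ uniformly on $\overline U$ through maps with only simple zeros, then for every polynomial $h$,
$$\sum_{p\in U,\;F(p)=0}\frac{h(p)}{J_F(p)}\;\longrightarrow\;\operatorname{Res}\begin{bmatrix}h\,dz\\A_1\cdots A_n\end{bmatrix}.$$

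We also need one observation. Suppose that $F$ commutes with $\Gamma$, and put $\omega_F=\sum F_j\,dz_j$. In the Euclidean metric of $\mathbb C^n=\mathbb R^{2n}$, the form $\operatorname{Re}\omega_F$ is dual to the vector field $\overline F$. This field commutes with $\Gamma$, so it is tangent to the fixed space of every subgroup of $\Gamma$. Hence:

$(*)$ *The restriction of $\operatorname{Re}\omega_F$ to such a fixed space is dual to $\overline F$, and vanishes exactly where $F$ does.*

On $L_g$ we have $\overline F=gF$. The form $\omega_F$ is already real there: for $z,v\in L_g$ and the complex bilinear dot product, $\overline{F(z)\cdot v}=gF(z)\cdot gv=F(z)\cdot v$.

## 3. The index is the average

Stratify $\mathbb C^n$ by the connected components of the sets of points with a given stabilizer in $\Gamma$. This is the usual Whitney stratification by orbit type. Each $L_g$, and hence $X$, is a union of strata. A point is *singular* for a 1-form if the restriction of the form to the stratum through that point vanishes there. Each stratum is open in a fixed space, so by $(*)$ the origin is the only singular point of $\omega$ on $X\cap\overline U$.

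We recall the definition of the index [3, §§1, 3]. One chooses a continuous $G$-invariant 1-form $\tilde\omega$ on $X\cap\overline U$ that agrees with $\omega$ near $\partial U$ and has a finite set $\Sigma$ of singular points. Near each $p\in\Sigma$ it must be a *radial extension*: in suitable local coordinates, it is the sum of its restriction to the stratum and a radial form, such as $d|y|^2$, in the normal variables $y$. Let $m(p)$ be the index at $p$ of the restriction to the stratum, and let $G_p$ be the stabilizer of $p$ in $G$. By definition,
$$\operatorname{ind}^G(\omega;X,0)=\sum_{Gp\,\in\,\Sigma/G}m(p)\,[G/G_p].$$

Since $L_g$ is a manifold and a union of strata, the zeros of $\tilde\omega|_{L_g}$ are the points of $\Sigma\cap L_g$. Such a zero has index $m(p)$ on $L_g$, because a radial form has index $1$. As $\tilde\omega=\omega$ near $\partial U$, we get
$$\operatorname{ind}(\omega|_{L_g},0)=\sum_{p\in\Sigma\cap L_g}m(p).$$

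For $p\in X$, the set $\{g: gp=\bar p\}$ is a coset of $G_p$. So $p$ lies in $L_g$ for exactly $|G_p|$ elements $g$. Therefore
$$\frac1{|G|}\sum_{g\in G}\operatorname{ind}(\omega|_{L_g},0)=\sum_{p\in\Sigma}\frac{|G_p|}{|G|}\,m(p)=\sum_{Gp\,\in\,\Sigma/G}m(p)=r^{(0)}\operatorname{ind}^G(\omega;X,0).$$
This is the second equality in (1).

The statements about $W$ are a translation of (1), by the following general property of radial indices [3, Proposition 4.9]. Let $V$ be a closed subanalytic germ with an action of any finite group $G$, and let $\eta$ be a 1-form on $V/G$ with an isolated singular point. Then the coefficient of $[G/H]$ in $\operatorname{ind}^G(\pi^*\eta;V,0)$ is the contribution of the strata of orbit type $G/H$ to $\operatorname{ind}(\eta;V/G,0)$. Taking $V=X$ and adding the coefficients gives $r^{(0)}\operatorname{ind}^G(\pi^*\eta;X,0)=\operatorname{ind}(\eta;W,0)$.

## 4. The signature is the same average

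**Lemma 1.** *Let $0<\delta<\min_{\partial U}|A|$. There is a holomorphic map $F$ near $\overline U$ that commutes with $\Gamma$, satisfies $\max_{\overline U}|F-A|<\delta$, and has only simple zeros in $U$.*

*Proof.* Consider all maps with the first two properties; $A$ is one of them. By (F2), each has at most $\mu$ zeros in $U$. Choose one, $F_0$, whose zero set $Z\subset U$ has as many points as possible.

By interpolation there is a polynomial map $Q$ with $Q(p)=0$ and $DQ(p)=I$ for all $p\in Z$. Since $Z$ is $\Gamma$-invariant, each $\gamma^{-1}Q\gamma$ with $\gamma\in\Gamma$ is again such a polynomial map. After averaging, we may assume that $Q$ commutes with $\Gamma$.

For small real $t\neq0$, the map $F=F_0+tQ$ has the first two properties. Every $p\in Z$ is a simple zero of $F$, since $\det(DF_0(p)+tI)\ne0$. By maximality, $F$ has no other zeros. $\square$

**Lemma 2.** *Let $F$ commute with $\Gamma$, and let $p\in L_g$ be a simple zero of $F$. Then*
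$$\operatorname{ind}(\omega_F|_{L_g},p)=\det(g)\,\frac{J_F(p)}{|J_F(p)|}.$$

*Proof.* Put $M=g\,DF(p)$. By $(*)$, the form $\omega_F|_{L_g}$ is dual to the field $gF$, so its index at $p$ is the sign of $\det_{\mathbb R}(M|_{L_g})$. It suffices to show that $\det_{\mathbb C}M=\det(g)J_F(p)$ is a positive multiple of this determinant.

The antilinear map $\tau=cg$ fixes $p$ and commutes with $F$ and $g$. Hence $M$ commutes with $\tau$, and preserves the eigenspaces $V_\lambda\subset\mathbb C^n$ of $\tau^2=g^2$. So $\det_{\mathbb C}M=\prod_\lambda d_\lambda$, where $d_\lambda=\det_{\mathbb C}(M|_{V_\lambda})\neq0$.

* On $V_1$, the map $\tau$ is an antilinear involution with fixed space $L_g$. Thus $V_1=L_g\oplus iL_g$ and $d_1=\det_{\mathbb R}(M|_{L_g})$.
* For non-real $\lambda$, the map $\tau$ interchanges $V_\lambda$ and $V_{\bar\lambda}$. Thus $d_\lambda d_{\bar\lambda}=|d_\lambda|^2>0$.
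* On $V_{-1}$ we have $\tau^2=-1$, so $\tau$ is a quaternionic structure. The complex automorphisms commuting with $\tau$ form a connected group $GL_k(\mathbb H)$. Their determinants are real, since they commute with an antilinear bijection. By connectedness, $d_{-1}>0$. $\square$

**Proof of the first equality in (1).** Take $F$ as in Lemma 1, with zero set $Z\subset U$, and write $J=J_F$. Then $|Z|=\mu$, $J(gp)=J(p)$ and $J(\bar p)=\overline{J(p)}$. Put
$$R=\{\varphi:Z\to\mathbb C\;\mid\;\varphi(\bar p)=\overline{\varphi(p)}\},\qquad b(\varphi,\psi)=\sum_{p\in Z}\frac{\varphi(p)\psi(p)}{J(p)}.$$
The real vector space $R$ has complexification $\mathbb C^Z$, so $\dim R=\mu$. Let $G$ act on $R$ as it does on coefficients of $n$-forms:
$$(g^*\varphi)(p)=\det(g)\,\varphi(gp).$$
The form $b$ is real, symmetric and $G$-invariant.

*Step 1: replace $B_\omega$ by $b$.* Real polynomial $n$-forms of some bounded degree span $\Omega_\omega$. By Maschke's theorem, a $G$-stable space $E$ of such forms maps isomorphically onto $\Omega_\omega$. Fix $E$, independently of $F$, and identify it with $\Omega_\omega$. The evaluation map
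$$e:E\to R,\qquad \varphi\,dz\mapsto\varphi|_Z,$$
is $G$-equivariant. By (F3), $e^*b\to B_\omega$ as $\delta\to0$.

In particular $B_\omega$ is $G$-invariant. It is non-degenerate on $E$ by (F1), and hence on $E^G$ by averaging. So for small $\delta$ the form $e^*b$ is non-degenerate on $E$ and has the same signature as $B_\omega$ on $E^G$. Non-degeneracy forces $e$ to be injective. Both spaces have dimension $\mu$, so $e$ is an isomorphism. Thus
$$\operatorname{sgn}B_\omega^G=\operatorname{sgn}(b|_{R^G}).$$

*Step 2: write the signature as a trace.* Define $S:R\to R$ by
$$(S\varphi)(p)=\frac{J(p)}{|J(p)|}\,\varphi(\bar p).$$
Then $S^2=1$, the map $S$ commutes with $G$, and
$$b(\varphi,S\varphi)=\sum_{p\in Z}\frac{|\varphi(p)|^2}{|J(p)|}>0\qquad\text{for }\varphi\neq0 .$$
So $b$ is positive definite on the $(+1)$-eigenspace $R^+$ of $S$ and negative definite on the $(-1)$-eigenspace $R^-$. Since $\frac1{|G|}\sum_g g^*$ is a projection onto $R^G$, it follows that
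$$\operatorname{sgn}B^G_\omega=\operatorname{tr}(S|_{R^G})=\frac1{|G|}\sum_{g\in G}\operatorname{tr}(Sg^*).\tag{2}$$

*Step 3: compute the trace.* The complexification of $Sg^*$ acts on $\mathbb C^Z$ by
$$(Sg^*\varphi)(p)=\det(g)\,\frac{J(p)}{|J(p)|}\,\varphi(g\bar p).$$
In the basis of delta functions, its non-zero diagonal entries occur at the points with $g\bar p=p$, that is, at the points of $Z\cap L_g$. By Lemma 2,
$$\operatorname{tr}(Sg^*)=\sum_{p\in Z\cap L_g}\det(g)\frac{J(p)}{|J(p)|}=\sum_{p\in Z\cap L_g}\operatorname{ind}(\omega_F|_{L_g},p)=\operatorname{ind}(\omega|_{L_g},0).\tag{3}$$
The last equality is homotopy invariance of the ordinary index. Indeed, by $(*)$ the zeros of $\omega_F|_{L_g}$ are the points of $Z\cap L_g$, and $|gF-gA|<|gA|$ on $L_g\cap\partial U$.

Substituting (3) into (2) completes the proof of the Theorem. $\square$

## 5. Complements

Nothing in this section is needed for the proof above.

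**The whole $G$-signature.** Write $\Omega_\omega=\Omega^+\oplus\Omega^-$ with $G$-stable summands on which $B_\omega$ is positive and negative definite. The virtual representation $[\Omega^+]-[\Omega^-]$ is the $G$-signature of $B_\omega$. It is determined by the signatures of $B_\omega$ on the isotypic components.

These components are mutually orthogonal, so $B_\omega$ is non-degenerate on each, and Step 1 applies to each of them. The $G$-signature is therefore $[R^+]-[R^-]$. By (3), *its character at $g$ is $\operatorname{ind}(\omega|_{L_g},0)$.*

The $G$-signature was studied by Gusein-Zade [8, 9] and Damon [2], to whom [4] attributes its topological description for groups of odd order. I make no priority claim for this character formula.

**A non-abelian example.** Let $G=S_3$ act on $\mathbb R^2$ as the symmetry group of $f=x^3-3xy^2$, and let $\omega=df$.

* For the identity, $L_g=\mathbb R^2$ and the index is $-2$.
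* For each of the three reflections, $f|_{L_g}$ is $x^3+3xy^2$ in suitable real coordinates, and the index is $0$.
* For each of the two rotations, $L_g=0$ and the index is $1$.

The average is $0$, and both outer terms of (1) can be checked directly. The Milnor algebra has basis $1,x,y,x^2+y^2$ and contains no copy of the determinant representation, so $\Omega^G_{df}=0$. The real quotient is $W=\mathbb R^2$ with coordinates $x^2+y^2$ and $\check f$, so $d\check f$ has index $0$.
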